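\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal Stickelberger splitting]{Optimal Stickelberger splitting maps and a reciprocity law in the $K$--theory of number fields}
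\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a CM field, abelian over a totally real field, and let $l$ be an odd prime. Assuming $\mu=0$, Banaszak and Popescu split the boundary map on $K_{2n}(F)_l$ up to multiplication by a higher Stickelberger element. On the eigenspace of complex conjugation which contains that element, we determine all the multipliers for which a splitting exists. They are the common denominators of the tame logarithmic derivatives of the Stickelberger element. This follows from a reciprocity law, which identifies the derivative at a prime with the value of a quadratic form at its Frobenius. The law also recovers the corresponding eigenspace $D$ of the group of divisible elements as a Galois module, and it expresses $1/|rD|$ as the mean of an exponential sum, for every group ring element $r$. No hypothesis is made on the $\mu$--invariant, on ramification or on the degree, and the Teichm\"uller component is included.
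\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real number field and let $F$ be a CM field, abelian over $K$, with Galois group $G$ and conductor $\ff$. Fix an integer $n\geq1$, an odd prime $l$, and a prime ideal $\bb\nmid l\ff$ of $K$. These data define a higher Stickelberger element $\theta:=\Theta_n(\bb,\ff)\in\Z_l[G]$, which is recalled in \S2. Consider Quillen's localization sequence
$$0\longrightarrow K_{2n}(\cO_F)_l\longrightarrow K_{2n}(F)_l\stackrel{\partial_F}{\longrightarrow}\bigoplus_vK_{2n-1}(k_v)_l\longrightarrow0.$$
For $r\in\Z_l[G]$, an \emph{$r$--splitting} is a group homomorphism $\Lambda$ from the right hand term to the middle term such that $\partial_F\circ\Lambda=r$. We write $\dv K_{2n}(F)_l:=\bigcap_ml^mK_{2n}(F)_l$ for the group of divisible elements. The following is proved in \cite{BP1}, where the splitting maps are also used to build Euler systems.

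\begin{theorem}[Banaszak--Popescu]\label{BP}
If the Iwasawa invariant $\mu_{F,l}$ is zero, then a $\theta$--splitting exists. Consequently $\theta$ annihilates $\dv K_{2n}(F)_l$.
\end{theorem}

For $K=\Q$, splitting maps go back to Banaszak \cite{Ba1} and the associated Euler systems to Banaszak--Gajda \cite{BG}. Equivariant splitting maps were constructed in \cite{BP2}. More recently, building on the work of Dasgupta--Kakde \cite{DK}, Johnston and Nickel \cite{JN} proved the odd part of the Coates--Sinnott conjecture.

\begin{theorem}[Johnston--Nickel]\label{CS}
The element $\theta$ annihilates $K_{2n}(\cO_F)_l$.
\end{theorem}

Another proof is in \cite{GaP}, and the prime $2$ is treated by Chen \cite{Ch}. Theorem \ref{CS} removes the hypothesis from Theorem \ref{BP}, because one can multiply an arbitrary preimage under $\partial_F$ by $\theta$. It does not say which other multipliers occur. There can be many more, including some which do not annihilate $K_{2n}(\cO_F)_l$. For $r=1$, criteria were given in \cite{Ba2}, \cite{Ba3} and \cite{Ca}.
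\medskip

The purpose of this paper is to describe all the multipliers in terms of $L$--values. Let $J$ denote complex conjugation and put
$$e:=\frac{1-(-1)^nJ}{2},\qquad R:=e\Z_l[G],\qquad Q:=R[1/l],\qquad D:=e\cdot\dv K_{2n}(F)_l.$$
Then $\theta\in R\cap Q^\times$. Let $w_{n+1}(F):=|H^0(F,\Q/\Z(n+1))|$. Fix integers $s$ and $k$ with
\begin{equation}\label{sk}
l^s\in\theta R,\qquad l^s\in w_{n+1}(F)\Z_l,\qquad l^s>2|G|,\qquad k\geq12s,
\end{equation}
and put $F_k:=F(\mu_{l^k})$. A prime $\bq\nmid l\ff\bb$ of $K$ is \emph{admissible} if it splits completely in $F_k$. The primes $w$ of $F_k$ above such a $\bq$ are also called admissible.

To each admissible $w$ we attach a \emph{logarithmic derivative} $\cL(w)\in Q/R$ of the Stickelberger element. Call $w$ \emph{simple} if $K$ has a ray class character $\chi$ modulo $\bq$, of order $l^k$ and totally ramified at $\bq$. View $\chi$ as taking values in $\Z/l^k$, and normalize it by $\chi(\tau_w)=1$, where $\tau_w$ is the inertia element of \S2. Then
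\begin{equation}\label{simple}
\cL(w)=\frac1\theta\sum_{\ba\bmod\bq\ff}\Delta_{n+1}(\ba,\bb,\bq\ff)\,\chi(\ba)\,\sigma_\ba^{-1}\pmod R,
\end{equation}
where the $\Delta_{n+1}$ are smoothed partial zeta values at $-n$. If $K=\Q$, every admissible prime is simple and $\chi$ is a discrete logarithm. In general $\cL(w)$ is a quotient of two sums of this kind, involving three auxiliary primes (Definition \ref{defL}).

\begin{theorem}\label{main}
For $r\in R$ the following are equivalent.
\begin{enumerate}
\item An $r$--splitting exists.
\item A $G$--equivariant $r$--splitting exists.
\item The element $r$ annihilates $\dv K_{2n}(F)_l$.
\item $r\,\cL(w)=0$ for every admissible prime $w$.
\end{enumerate}
If $K=\Q$ or $l\nmid w_{n+1}(F)$, it suffices in {\rm(4)} to consider simple primes.
\end{theorem}

The essential point is the equivalence with (4). The same derivatives give the structure of $D$, a problem proposed in \cite{BP1}. Let $\tr:Q/R\to\Q_l/\Z_l\subset\mathbb R/\Z$ be the coefficient of $1\in G$, and let superscripts $\pm$ denote eigenspaces of $J$.

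\begin{theorem}\label{structure}
\begin{enumerate}
\item Let $\mathcal P(X)$ be the set of admissible $w$ of norm at most $X$. For every $r\in R$,
$$\lim_{X\to\infty}\frac1{|\mathcal P(X)|}\sum_{w\in\mathcal P(X)}\exp\bigl(2\pi i\tr(r\cL(w))\bigr)=\frac1{|rD|}.$$
\item There is a smallest finite Galois extension $\Omega/F_k$ such that, for almost all admissible $w$, the value $\cL(w)$ depends only on the Frobenius class of $w$ in $\Omega$. It is abelian over $F_k$ and Galois over $K$, and $G(\Omega/F_k)^-(n)\cong D$ as $G$--modules.
\end{enumerate}
\end{theorem}

Taking $r=1,l,l^2,\dots$ in (1) gives the elementary divisors of $D$. If $F_0/K$ is abelian and totally real and $n$ is odd, take $F=F_0(\sqrt{-1})$. Then $R=\Z_l[G(F_0/K)]$ and $D=\dv K_{2n}(F_0)_l$, so the theorems cover the whole group ring and the whole group of divisible elements. The proof has four steps.

{\bf Step 1.} We map the absolute Galois group of $F_k$ onto $D\times D^*$, where $D^*:={\rm Hom}_R(D,Q/R)$. (See Proposition \ref{artin}.)

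{\bf Step 2.} We compute the leading derivatives of Stickelberger elements from a matrix of linking numbers of primes. The analytic input is the theorem of \cite{JN} on the equivariant Tamagawa number conjecture. (See Proposition \ref{leading}.)

{\bf Step 3.} Units and ideal classes of $K$ can prevent $w$ from being simple. We construct auxiliary primes which nevertheless isolate the diagonal entry at $w$. We then identify this entry with the evaluation form on $D\times D^*$. (See Proposition \ref{aux} and Theorem \ref{reciprocity}.)

{\bf Step 4.} We deduce the two theorems. The splitting maps obtained are canonical and commute with transfer, so they give Euler systems. (See \S5.)
\medskip

The use of derivatives of Stickelberger elements to determine the structure of class groups is due to Kolyvagin and Rubin \cite{Ru}, and was developed by Kurihara \cite{Ku1}, \cite{Ku2}. Those results compute higher Fitting ideals of suitable character components, using products of arbitrarily many primes. For even $K$--groups, Popescu--Yin \cite{PY} and Chen \cite{Ch} express the higher Fitting ideals through auxiliary Iwasawa modules. Chen also shows that a proposed description of them by derivatives fails for $l=3$ and $\Q(\mu_3)$. The closest precedent that I know for the reciprocity law is due to Wake \cite{Wa}. Over $\Q$, and when $\zeta(-n)$ is an $l$--adic unit, he relates a tame logarithmic derivative to the slope of a cohomology class. Step 2 is in the spirit of Burns's derivation of Gross-type congruences \cite{Bu}.

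Two restrictions remain. First, $l$ is odd, as in Theorem \ref{BP}. Theorem \ref{main} is false as stated for $l=2$ (Remark \ref{two}). Second, we do not determine the multipliers in $(1-e)\Z_l[G]$, where the Stickelberger elements vanish. The divisible elements in that eigenspace, which is the one relevant to the Kummer--Vandiver conjecture, are recovered only less explicitly, from the field $\Omega$ in another weight (Corollary \ref{other}).

\section{Basic facts about Stickelberger elements and their derivatives}

Let $\bL$ be a squarefree ideal of $\cO_K$ prime to $l\ff\bb$. Let $K_\bL$ be the maximal abelian $l$--extension of $K$ unramified outside $\bL$, with the convention that $K_1:=K$. The field $F_\bL:=FK_\bL$ is CM. Put $R_\bL:=e\Z_l[G(F_\bL/K)]$ and let $\pi:R_\bL\to R$ be the restriction map. Its kernel lies in the Jacobson radical, since $F_\bL/F$ is an $l$--extension.

For a narrow ray class $\ba$ modulo $\bL\ff$, let $\sigma_\ba$ be its Artin symbol and $\zeta_{\bL\ff}(\ba,\cdot)$ its partial zeta function. Put
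$$\Delta_{n+1}(\ba,\bb,\bL\ff):=N\bb^{n+1}\zeta_{\bL\ff}(\ba,-n)-\zeta_{\bL\ff}(\ba\bb,-n).$$
These numbers lie in $\Z_l$ by Deligne--Ribet \cite{DR}. The Stickelberger element of $F_\bL/K$ is
$$\theta_\bL:=\sum_\ba\Delta_{n+1}(\ba,\bb,\bL\ff)\,\sigma_\ba^{-1}=(N\bb^{n+1}-\sigma_\bb)\sum_\ba\zeta_{\bL\ff}(\ba,-n)\,\sigma_\ba^{-1},$$
and $\theta=\theta_1$. By the functional equation, $\theta_\bL$ lies in $R_\bL$ and is not a zero divisor there. For a prime $\bq\nmid l\ff\bb\bL$, the Euler product gives
\begin{equation}\label{euler}
\theta_{\bq\bL}|_{F_\bL}=(1-N\bq^n\sigma_\bq^{-1})\,\theta_\bL.
\end{equation}

A \emph{character modulo $\bL$} will mean a homomorphism $\chi:G(K_\bL/K)\to\Z/l^k$. The rule $d_\chi(g^{-1})=\chi(g)g^{-1}$, for $g\in G(F_\bL/K)$, defines a derivation of $R_\bL/l^k$.

\begin{definition}
If $\bL$ has $\nu$ prime factors and $\chi_1,\dots,\chi_\nu$ are characters modulo $\bL$, we define an element of $R/l^k$ by
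$$\delta(\bL;\chi_1,\dots,\chi_\nu):=\pi(d_{\chi_1}\cdots d_{\chi_\nu}\theta_\bL)=\sum_\ba\Delta_{n+1}(\ba,\bb,\bL\ff)\,\chi_1(\ba)\cdots\chi_\nu(\ba)\,\sigma_\ba^{-1}.$$
For $\bL=1$ this is $\theta$.
\end{definition}

We write $G_E$ for the absolute Galois group of a field $E$. Fix a generator $\zeta$ of $\mu_{l^k}$. For an admissible $w$ above $\bq$, choose a place of $\overline K$ above $w$. Its decomposition group lies in $G_{F_k}$. In it choose an arithmetic Frobenius $\phi_w$, and an inertia element $\tau_w$ which multiplies the $l^k$--th roots of a uniformizer at $\bq$ by $\zeta$. Completions of $K$ are written $K_v$. We will produce characters by the following standard argument of Grunwald--Wang type.

\begin{lemma}\label{cft}
Let $X$ be a finite set of admissible primes of $K$, with a continuous homomorphism $\chi_v:G_{K_v}\to\Z/l^k$ for each $v\in X$. Let $H/K$ be finite, Galois and totally real, and let $g\in G_{F_k}$. Then there are an admissible $w$ above a prime $\bp\notin X$, with $\phi_w|_H=g|_H$ for a suitable place above $w$, and a character $\chi$ modulo $\bp\prod_{v\in X}v$, such that
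$$\chi(\tau_w)=1,\qquad\chi|_{G_{K_v}}=\chi_v\quad(v\in X).$$
\end{lemma}

\begin{proof}
Let $U_X\subset K^\times/K^{\times l^k}$ be the finite group of classes whose valuations outside $X$ are divisible by $l^k$, and put $N_X:=F_k(U_X^{1/l^k})$. By local reciprocity, $\epsilon:=\sum_{v\in X}\chi_v$ is a homomorphism $U_X\to\Z/l^k$. It kills the classes which become $l^k$--th powers in $F_k$, since $F_k$ embeds in $K_v$ for $v\in X$. So some $g_0\in G(N_X/F_k)$ multiplies $x^{1/l^k}$ by $\zeta^{\epsilon(x)}$ for all $x\in U_X$.

Conjugation by $J$ is inversion on the $l$--group $G(N_X/F_k)$ and is trivial on $G(HF_k/F_k)$. Hence $N_X\cap HF_k=F_k$. Chebotarev's theorem gives $w$ such that $\phi_w$ is $g_0$ on $N_X$ and $g$ on $H$.

Let $\chi_\bp$ be the local Kummer character of a uniformizer at $\bp$, so that $\chi_\bp(\tau_w)=1$. Skew-symmetry of the Hilbert symbol gives $\chi_\bp=-\epsilon$ on $U_X$. Let $\mathcal U$ be the open group of id\`eles which are units at all finite places outside $X$. Suppose that $xy^{l^k}\in\mathcal U$, with $x\in K^\times$ and $y$ an id\`ele. Then $x\in U_X$, so $\chi_\bp+\sum_v\chi_v$ kills $xy^{l^k}$. This character of $\mathcal U$ thus descends to the image of $\mathcal U$ in the id\`ele class group modulo $l^k$--th powers. It extends to that whole group, because $\Z/l^k$ is self-injective. Any extension is a suitable $\chi$.
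\end{proof}

With $X=\emptyset$, the proof shows that every admissible $w$ which splits completely in $N_\emptyset$ is simple.

\section{Basic facts about $K$--theory and Galois cohomology}

\subsection{Divisible elements}
Let $S$ be the set of primes of $K$ dividing $l\ff$, and $S_\bL$ the set of those dividing $l\ff\bL$. Let $\kappa$ be the $l$--adic cyclotomic character. Let $T_\bL$ be the module $R_\bL$, on which $g\in G_K$ acts by
$$\rho(g):=\kappa(g)^{n+1}(g|_{F_\bL})^{-1}.$$
Note that $\rho(J)=1$. Put $T:=T_1$ and $W:=T\otimes\Q_l/\Z_l$, so that $W=Q/R$ as an $R$--module. By Shapiro's lemma, the cohomology of $T_\bL$ over $K$ is the $e$--part of the cohomology of $\Z_l(n+1)$ over $F_\bL$. In particular, $l^s$ kills $H^0(K,W)$.

We use the Quillen--Lichtenbaum isomorphisms \cite[VI.8.2]{We}, which are compatible with localization and transfer. Together with Borel's rank formula, they show that the groups $H^i(\cO_{K,S'},T_\bL)$ are finite for every finite $S'\supset S_\bL$. They also give
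$$\cK_S:=H^1(\cO_{K,S},W)=H^2(\cO_{K,S},T)=eK_{2n}(\cO_{F,S})_l,$$
$$\cK:=H^1(K,W)=eK_{2n}(F)_l.$$
By Schneider \cite[Satz 8]{Sch} and Banaszak \cite{Ba2}, the map from $K_{2n}(F)_l$ to $\bigoplus_vH^2(F_v,\Z_l(n+1))$ has kernel $\dv K_{2n}(F)_l$ and cokernel $\Z_l(n)_{G_F}$. The idempotent $e$ kills this cokernel. So we have an exact sequence
\begin{equation}\label{moore}
0\longrightarrow D\longrightarrow\cK\longrightarrow\bigoplus_vH^2(K_v,T)\longrightarrow0,
\end{equation}
where $v$ runs over the finite primes of $K$. The components with $v\nmid l$ are identified with the $e$--part of $\partial_F$. The subgroup $\cK_S$ consists of the elements with zero components outside $S$. Applying this to $F_\bL$ and $S_\bL$, we obtain a surjection
\begin{equation}\label{onto}
H^2(\cO_{K,S_\bL},T_\bL)\twoheadrightarrow\bigoplus_{v\in S_\bL}H^2(K_v,T_\bL).
\end{equation}

\subsection{A matrix with determinant $\theta_\bL$}
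The determinant functor attaches an invertible ideal ${\rm char}(C)\subset R_\bL[1/l]$ to each perfect complex $C$ of $R_\bL$--modules with finite cohomology. It is multiplicative in exact triangles. For a square matrix $A$, viewed as a complex in degrees $1$ and $2$, it is generated by $\det A$. The complex $R\Gamma(\cO_{K,S_\bL},T_\bL)$ is perfect, and its formation commutes with derived change of coefficients \cite[Ch. 4]{Ne}.

The next statement is the $e$--part of the equivariant Tamagawa number conjecture at $-n$, written in its Artin--Verdier dual form. It is proved unconditionally in \cite[Theorem 1.3]{JN}.

\begin{theorem}[Johnston--Nickel]\label{etnc}
The ideal ${\rm char}\,R\Gamma(\cO_{K,S_\bL},T_\bL)$ is generated by the value at $z=-n$ of the equivariant $L$--function $\prod_{v\notin S_\bL}(1-\sigma_v^{-1}Nv^{-z})^{-1}$ of $F_\bL/K$.
\end{theorem}

Let $C_\bL$ be the mapping fibre of $R\Gamma(\cO_{K,S_\bL},T_\bL)\to R\Gamma(k_\bb,T_\bL)$, where $k_\bb$ is the residue field of $\bb$.

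\begin{corollary}\label{matrix}
The complex $C_\bL$ is represented by a map $A:R_\bL^m\to R_\bL^m$ in degrees $1$ and $2$, with $\det A$ a unit multiple of $\theta_\bL$. The cokernel of $A$ maps onto $H^2(\cO_{K,S_\bL},T_\bL)$. In particular, $\theta$ and $l^s$ annihilate $\cK_S$.
\end{corollary}

\begin{proof}
Reduce the coefficients modulo a maximal ideal of $R_\bL$. Restriction to $k_\bb$ is injective on $H^0$, and the two cohomological dimensions are at most $2$ and $1$. So the reduction of $C_\bL$ has cohomology in degrees $1$ and $2$ only. Hence, over each local factor of $R_\bL$, a minimal free model of $C_\bL$ lies in these degrees. Its two ranks agree, since its cohomology is finite. After adding identity blocks, the rank is the same on all local factors.

The complex $R\Gamma(k_\bb,T_\bL)$ is multiplication by $N\bb^{n+1}\sigma_\bb^{-1}-1$ in degrees $0$ and $1$. The Euler factors at the primes above $l$ are units, as $n\geq1$. So Theorem \ref{etnc} gives the determinant. The surjectivity follows from $H^2(k_\bb,T_\bL)=0$.
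\end{proof}

\subsection{Two Artin maps}
Let $x\in\cK_S$. Since $l^sx=0$, we can lift $x$ to $\tilde x\in H^1(K,W[l^s])$. The restriction of $\tilde x$ to $G_{F_k}$ is a homomorphism, and we put
$$\langle x,g\rangle:=\tilde x(g)\in Q/R\qquad(g\in G_{F_k}).$$
Two lifts differ by a cocycle $g\mapsto(\rho(g)-1)z$ with $l^sz\in H^0(K,W)$. Then $l^{2s}z=0$, so this cocycle vanishes on $G_{F_k}$. Thus the pairing is well defined. It gives a homomorphism $a^*:G_{F_k}\to D^*$.

The second map is a cohomological form of the transfer construction of \cite{Ba1}. Consider the localization sequence
$$0\longrightarrow\cK_S\longrightarrow\cK\stackrel{\partial}{\longrightarrow}\bigoplus_{\bp\notin S}H^0(k_\bp,W(-1))\longrightarrow0.$$
Let $\iota:\mu_{l^k}\to W$ be the $G_{F_k}$--homomorphism with $\iota(\zeta)=l^{-k}$. For any prime $w$ of $F_k$ above $\bp\notin S$, view $\iota$ as an element of $H^0(k_w,W(-1))$, and let $\xi_w$ be its corestriction to $k_\bp$. Define
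$$a(w):=l^ky,\qquad\text{where }y\in\cK\text{ and }\partial y=\xi_w.$$
This is independent of $y$ and lies in $\cK_S$. By \eqref{onto}, $l^k$ kills $H^2(K_v,T)$ for $v\in S$. So $a(w)\in D$, by \eqref{moore}.

For $\alpha\in F_k^\times$, the class ${\rm cor}_{F_k/K}\,\iota_*(\alpha)\in\cK$ is killed by $l^k$ and has boundary $\sum_w{\rm ord}_w(\alpha)\xi_w$. Hence $a$ factors through the $S$--class group of $F_k$. By class field theory we regard it as a homomorphism $a:G_{F_k}\to D$. For $\gamma\in G_K$, transport of structure gives
\begin{equation}\label{conj}
a(\gamma g\gamma^{-1})=\kappa(\gamma)\rho(\gamma)^{-1}a(g),\qquad a^*(\gamma g\gamma^{-1})=\rho(\gamma)\,a^*(g).
\end{equation}

\begin{proposition}\label{artin}
The map $(a,a^*):G_{F_k}\to D\times D^*$ is surjective.
\end{proposition}

\begin{proof}
By \eqref{conj} with $\gamma=J$, the image is stable under $(x,f)\mapsto(-x,f)$. As $l$ is odd, it is the product of the images of $a$ and $a^*$. These are $R$--submodules, again by \eqref{conj}.

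The form $\tr(xy)$ is perfect on $R$, so $\tr$ identifies $D^*$ with the Pontryagin dual of $D$. Put $F_\infty:=F(\mu_{l^\infty})$ and $\Gamma:=G(F_\infty/F)$. If $\langle x,g\rangle=0$ for all $g$, then $x$ comes from $H^1(G(F_\infty/K),W)$. This group is a summand of $H^1(\Gamma,\Q_l/\Z_l(n+1))$, which is zero because $\Gamma$ is procyclic and acts nontrivially. So $x=0$, and $a^*$ is onto by duality.

Now let $x\in D$ and put $N:=k+{\rm ord}_l(n)$. Write $x=l^{k+N}y$ with $y\in\cK$. To see that $x$ lies in the image of $a$, it suffices to show that $l^N\partial y$ is an $R$--linear combination of the $\xi_w$.

Let $z$ be the component of $\partial y$ at $\bp$, and suppose that $l^Nz\neq0$. Choose $w\mid\bp$. We may view $z$ as an element of $Q/R$ fixed by $u:=N\bp^n\sigma_\bp^{-1}$, and then $l^Nz\in l^{-k}R/R$. Let $f_0$ and $f$ be the residue degrees of $\bp$ in $F$ and $F_k$, and put $q:=N\bp^{f_0}$. Since $u^{f_0}=q^n$ fixes $z$, we have $q^n\equiv1\bmod l^{N}$. It follows that $f/f_0$, the order of $q$ modulo $l^k$, is prime to $l$.

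Multiplication by $u$ therefore makes $(\Z/l^k)[G]$ a free module over the group ring of a cyclic group of order $f_0$. So the $u$--invariants of $l^{-k}R/R$ are generated over $R$ by $(1+u+\dots+u^{f_0-1})l^{-k}$. The element $\xi_w$ is $f/f_0$ times this generator. Hence $l^Nz\in R\xi_w$.
\end{proof}

\begin{lemma}\label{link}
Let $w$ be admissible above $\bq$, and let $c\in H^1(\cO_{K,S_\bq},T/l^k)$ satisfy $c(\tau_w)=l^s$. Then $l^{-s}c(g)=\langle a(w),g\rangle$ in $Q/R$ for all $g\in G_{F_k}$.
\end{lemma}

\begin{proof}
For $i\leq k$, let $l^{-i}c\in\cK$ be the image of $c$ under $l^{-i}:T/l^k\to W$. Then $\partial(l^{-k}c)=l^s\xi_w$. So if $\partial y=\xi_w$, then $l^{-k}c-l^sy\in\cK_S$. Multiplying by $l^{k-s}$ gives $l^{-s}c=a(w)$. The cocycle $l^{-s}c$ takes values in $W[l^s]$, so it computes the pairing.
\end{proof}

For admissible $\bq$, let $H_\bq$ be the maximal abelian extension of the real subfield $F_k^+$ which has exponent dividing $l^k$ and is unramified outside $S_\bq$. It is finite and Galois over $K$, and totally real. The group $G_{F_k^+}$ acts trivially on $T/l^k$, since $\rho(J)=1$. Therefore
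\begin{equation}\label{Hq}
\text{every class in }H^1(\cO_{K,S_\bq},T/l^k)\text{ vanishes on }G_{H_\bq F_k}.
\end{equation}
The same is true of every character modulo $\bq$.

\section{Construction of $\cL$ and the reciprocity law}

\subsection{Computing the leading derivatives}
For admissible primes $w_i$ above $\bq_i$, we abbreviate $\phi_i:=\phi_{w_i}$, $\tau_i:=\tau_{w_i}$ and $N_i:=N\bq_i$. We write $1_{ij}$ for the Kronecker symbol.

\begin{proposition}\label{leading}
Let $w_1,\dots,w_\nu$ be admissible primes above distinct $\bq_1,\dots,\bq_\nu$, and put $\bL:=\bq_1\cdots\bq_\nu$. There is a matrix $(\lambda_{ij})\in M_\nu(Q)$ with the following properties.
\begin{enumerate}
\item All its minors lie in $\theta^{-1}R$.
\item For each $j$ there is $c_j\in H^1(\cO_{K,S_{\bq_j}},T/l^k)$ with $c_j(\tau_j)=l^s$ and with $c_j(\phi_i)=l^s\lambda_{ij}$ for all $i$.
\item For all characters $\chi_1,\dots,\chi_\nu$ modulo $\bL$,
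$$\delta(\bL;\chi_1,\dots,\chi_\nu)\equiv\theta\sum_{\sigma\in\mathfrak S_\nu}\det\bigl(\chi_{\sigma(i)}(\tau_i)\lambda_{ij}-\chi_{\sigma(i)}(\phi_i)1_{ij}\bigr)\pmod{l^kR},$$
where the values of the characters are lifted arbitrarily to $\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The decomposition group at $\bq_i$ acts on $T_\bL$ through its maximal pro-$l$ quotient. This quotient has the same cohomology. It is the Demushkin group on $\tau_i,\phi_i$ with relation $\phi_i\tau_i=\tau_i^{N_i}\phi_i$ (see \cite[\S VII.5]{NSW}). By Fox calculus, the local cohomology is computed by the complex
$$R_\bL\longrightarrow R_\bL^2\xrightarrow{(\alpha_i,\ \beta_i)}R_\bL,\qquad\alpha_i:=\rho(\phi_i)-\sum_{h=0}^{N_i-1}\rho(\tau_i)^h,\quad\beta_i:=1-\rho(\tau_i)^{N_i}.$$
It lies in degrees $0,1,2$, and a $1$--cocycle is recorded by its values at $\tau_i$ and $\phi_i$. We have
\begin{equation}\label{zero}
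\pi(\alpha_i)=N_i^{n+1}-N_i\equiv0\pmod{l^k},\qquad\pi(\beta_i)=0.
\end{equation}
Moreover $d_\chi\rho(g)=\chi(g)\rho(g)$, and $l^k$ divides $N_i(N_i-1)/2$. So in $R/l^k$ we have
\begin{equation}\label{first}
\pi(d_\chi\alpha_i)=\chi(\phi_i),\qquad\pi(d_\chi\beta_i)=-\chi(\tau_i).
\end{equation}

Represent $C_\bL$ by $A$ as in Corollary \ref{matrix}. Restriction at $\bq_i$ is then given by a map of complexes. That is, there are linear forms $y_i,z_i,\omega_i$ on $R_\bL^m$ with
$$\omega_i\circ A=\alpha_iy_i+\beta_iz_i.$$
By \eqref{onto}, the map $(\omega_i):R_\bL^m\to\bigoplus_iR_\bL/(\alpha_i,\beta_i)$ is onto. By \eqref{zero}, the $\alpha_i$ and $\beta_i$ lie in the Jacobson radical. So $(\omega_i):R_\bL^m\to R_\bL^\nu$ is onto. As $R_\bL$ is semilocal, we can choose the basis in degree $2$ so that $\omega_i$ is the $i$--th coordinate. Then the $i$--th row of $A$ is $\alpha_iy_i+\beta_iz_i$ for $i\leq\nu$. We rescale a basis vector in degree $1$ so that $\det A=\theta_\bL$.

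Let $B\in M_m(R)$ be obtained from $\pi(A)$ by replacing the $i$--th row with $\pi(y_i)$, for each $i\leq\nu$. By \eqref{euler} and \eqref{zero},
$$\theta\prod_i(1-N_i^n)=\prod_i(N_i^{n+1}-N_i)\cdot\det B.$$
Since $n\geq1$, we can cancel to get $\det B=\theta\prod_i(-N_i)^{-1}$. Let $x_j\in Q^m$ be the $j$--th column of $B^{-1}$, and define
$$\lambda_{ij}:=\pi(z_i)\,x_j\qquad(1\leq i,j\leq\nu).$$
By Jacobi's identity, the minors of $B^{-1}$ lie in $\theta^{-1}R$. The Cauchy--Binet formula gives (1).

The vector $l^sx_j$ lies in $R^m$, and $\pi(A)\,l^sx_j\equiv0\bmod l^k$ by \eqref{zero}. It therefore defines a class $c_j\in H^1(\cO_{K,S_\bL},T/l^k)$. Its values at $\tau_i$ and $\phi_i$ are $\pi(y_i)l^sx_j=l^s1_{ij}$ and $\pi(z_i)l^sx_j=l^s\lambda_{ij}$. In particular it is unramified at $\bq_i$ for $i\neq j$. This proves (2).

For (3), expand $\det A$ by linearity in its first $\nu$ rows. Each term contains one factor $\alpha_i$ or $\beta_i$ for every $i$. Now apply $\pi d_{\chi_1}\cdots d_{\chi_\nu}$. By the Leibniz rule and \eqref{zero}, a contribution survives only if each of these $\nu$ factors receives exactly one derivation. By \eqref{first}, the result is $\sum_\sigma\det B_\sigma$, where $B_\sigma$ is obtained from $B$ by replacing its $i$--th row with
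$$\chi_{\sigma(i)}(\phi_i)\,\pi(y_i)-\chi_{\sigma(i)}(\tau_i)\,\pi(z_i)\qquad(i\leq\nu).$$
The last $m-\nu$ rows of $B_\sigma B^{-1}$ are those of the identity matrix. Hence
$$\det B_\sigma=\prod_iN_i^{-1}\cdot\theta\det\bigl(\chi_{\sigma(i)}(\tau_i)\lambda_{ij}-\chi_{\sigma(i)}(\phi_i)1_{ij}\bigr).$$
Since $N_i\equiv1\bmod l^k$, this proves (3).
\end{proof}

Every minor of a matrix appearing in (3) is an integral linear combination of $1$ and the minors of $(\lambda_{ij})$. So it also lies in $\theta^{-1}R$. We use this below to control errors.

\subsection{Constructing auxiliary primes}

\begin{definition}
Let $w$ be admissible above $\bq$. A \emph{datum for $w$} consists of a product $\bM$ of $\nu\geq0$ distinct admissible primes other than $\bq$, a character $\psi$ modulo $\bM$ and a character $\chi$ modulo $\bq\bM$, such that
$$\chi(\tau_w)=1,\qquad\psi(\bq)=0,\qquad\delta(\bM;\psi,\dots,\psi)\text{ divides }l^{6s}\text{ in }R/l^k.$$
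Its \emph{quotient} is
$$\frac{\delta(\bq\bM;\chi,\psi,\dots,\psi)}{\delta(\bM;\psi,\dots,\psi)}\in Q/R,$$
computed with arbitrary lifts to $R$. For a finite extension $H/K$, the datum is \emph{$H$--split} if all primes dividing $\bM$ split completely in $H$.
\end{definition}

Every lift of the denominator divides $l^{6s}$ in $R$. Since $k\geq12s$, the quotient does not depend on the lifts. If $w$ is simple, there is a datum with $\bM=1$. It is $H$--split for all $H$, and its quotient is the right side of \eqref{simple}.

\begin{proposition}\label{aux}
For every admissible $w$ and every finite totally real extension $H/K$, there is an $H$--split datum for $w$ with $\nu=3$.
\end{proposition}

\begin{proof}
We may assume that $H/K$ is Galois. We apply Lemma \ref{cft} three times, and obtain admissible primes $w_i$ above $\bq_i$.

First take $X=\{\bq\}$ and $g=1$. This gives $\bq_1$, split in $H$, and a character $\chi$ modulo $\bq\bq_1$ with $\chi(\tau_w)=1$.

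Next take $X=\{\bq,\bq_1\}$ and $g=1$. This gives $\bq_2$, split in $H$, and a character $\psi_2$ modulo $\bq_2$ with
$$\psi_2(\bq)=0,\qquad\psi_2(\phi_1)=1,\qquad\psi_2(\tau_2)=1.$$

By Proposition \ref{leading}, applied to $w_2$ alone, there is $c\in H^1(\cO_{K,S_{\bq_2}},T/l^k)$ with $c(\tau_2)=l^s$. Let $\gamma\in G_F$ lift a generator of $\Gamma$, and let $u$ be an integer congruent to $\kappa(\gamma)^{n+1}$ modulo $l^k$. By \eqref{sk}, ${\rm ord}_l(u-1)\leq s$. The element $g:=\gamma\tau_2\gamma^{-1}\tau_2^{-u}$ acts trivially on $HF_k$, and
$$c(g)=0,\qquad\psi_2(g)=1-u.$$
Apply Lemma \ref{cft} to $X=\{\bq,\bq_1,\bq_2\}$, the field $HH_{\bq_2}$ and this $g$. We get $\bq_3$, split in $H$, and a character $\psi_3$ modulo $\bq_3$ with
$$\psi_3(\bq)=\psi_3(\phi_1)=0,\qquad\psi_3(\phi_2)=1,\qquad\psi_3(\tau_3)=1.$$
By \eqref{Hq} and the sentence after it, $c(\phi_3)=0$ and $\psi_2(\phi_3)=1-u$.

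Put $\bM:=\bq_1\bq_2\bq_3$, and let $\lambda_{ij}$ and $c_j$ be given by Proposition \ref{leading}. The class $c_2-c$ is unramified outside $S$, so it vanishes on $\tau_2$ and its conjugates. It therefore vanishes on $g$, and hence on $\phi_3$. Thus $\lambda_{32}\in l^{k-s}R$.

For $\psi:=\psi_2+t\psi_3$ with $t\in\Z$, the matrix in Proposition \ref{leading}(3) is
$$\begin{pmatrix}-1&0&0\\ \lambda_{21}&x-t&\lambda_{23}\\ t\lambda_{31}&t\lambda_{32}&ty+u-1\end{pmatrix},\qquad x:=\lambda_{22}-\psi_2(\phi_2),\quad y:=\lambda_{33}-\psi_3(\phi_3).$$
Consequently
\begin{equation}\label{den}
\delta(\bM;\psi,\psi,\psi)\equiv-6\,\theta\,(x-t)(ty+u-1)\pmod{l^{k-s}R}.
\end{equation}

We choose $t\in\{1,\dots,l^s\}$. Fix a $\Q_l$--algebra map $\eta:Q\to\overline\Q_l$. At most one $t$ has ${\rm ord}_l\,\eta(x-t)\geq s$. Also, at most one $t$ has ${\rm ord}_l\,\eta(ty+u-1)\geq2s$. Indeed, two such values $t,t'$ would give ${\rm ord}_l\bigl((t-t')(u-1)\bigr)\geq2s$, which is impossible. There are at most $|G|$ maps $\eta$, and $l^s>2|G|$. So some $t$ avoids all these exceptional values.

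For this $t$, let $\delta\in R$ lift the left side of \eqref{den}. Then ${\rm ord}_l\,\eta(\delta)<1+4s\leq5s$ for all $\eta$, so $l^{5s}/\delta$ lies in the maximal order of $Q$. Multiplication by $|G|$ carries that order into $R$. Hence $\delta$ divides $l^{6s}$ in $R$, and $(\bM,\psi,\chi)$ is a datum.
\end{proof}

\subsection{The reciprocity law}

\begin{theorem}\label{reciprocity}
Let $w$ be admissible above $\bq$. The quotient of every $H_\bq$--split datum for $w$ is equal to $\langle a(\phi_w),\phi_w\rangle$.
\end{theorem}

\begin{proof}
Let $(\bM,\psi,\chi)$ be the datum. Put $w_0:=w$, and choose $w_1,\dots,w_\nu$ above the prime factors of $\bM$. Let $\lambda_{ij},c_j$ be attached to $\bq\bM$ by Proposition \ref{leading}, and let $\lambda'_{ij},c'_j$ be attached to $\bM$. The class $c_0$ and the classes $c_j-c'_j$ are unramified outside $S_\bq$. By \eqref{Hq}, they vanish on $\phi_i$ for $i\geq1$. Therefore
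\begin{equation}\label{close}
\lambda_{i0}\equiv0,\qquad\lambda_{ij}\equiv\lambda'_{ij}\pmod{l^{k-s}R}\qquad(i,j\geq1).
\end{equation}

Put $P:=(\psi(\tau_i)\lambda_{ij}-\psi(\phi_i)1_{ij})_{i,j\geq1}$. Since $\psi(\tau_0)=\psi(\phi_0)=0$, the only permutations contributing to the numerator are the $\nu!$ which assign $\chi$ to row $0$. Expand the resulting determinant along column $0$. By \eqref{close} and the bound on minors,
$$\delta(\bq\bM;\chi,\psi,\dots,\psi)\equiv(\lambda_{00}-\chi(\phi_0))\cdot\nu!\,\theta\det P\pmod{l^{k-s}R}.$$
For the same two reasons,
$$\delta(\bM;\psi,\dots,\psi)\equiv\nu!\,\theta\det P\pmod{l^{k-s}R}.$$
As $\lambda_{00}\in l^{-s}R$, the numerator is congruent modulo $l^{k-2s}R$ to $\lambda_{00}-\chi(\phi_0)$ times the denominator. The denominator divides $l^{k-2s}$. So the quotient is the class of $\lambda_{00}$ in $Q/R$, which is $l^{-s}c_0(\phi_w)$. Lemma \ref{link} completes the proof.
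\end{proof}

\begin{definition}\label{defL}
For admissible $w$, we let $\cL(w)\in Q/R$ be the common quotient of the $H$--split data for $w$, where $H$ is any sufficiently large totally real number field.
\end{definition}

This is well defined by Proposition \ref{aux} and Theorem \ref{reciprocity}, and it agrees with \eqref{simple} for simple primes. The reciprocity law now reads
\begin{equation}\label{law}
\cL(w)=a^*(\phi_w)\bigl(a(\phi_w)\bigr).
\end{equation}

\section{Constructing the splitting maps and applications}

\subsection{Splitting maps and Euler systems}

\begin{definition}\label{Lambda}
Suppose that $r\in R$ annihilates $D$. For $\xi\in\bigoplus_vK_{2n-1}(k_v)_l$, use \eqref{moore} to choose $x\in\cK$ with $\partial_Fx=e\xi$ and with zero components at the primes above $l$. Put $\Lambda_r(\xi):=rx$.
\end{definition}

The element $x$ is unique modulo $D$. So $\Lambda_r$ is a well defined $G$--equivariant homomorphism, and $\partial_F\circ\Lambda_r=r$.

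\begin{proof}[Proof of Theorem \ref{main}]
Definition \ref{Lambda} shows that (3) implies (2), and (2) clearly implies (1). That (1) implies (3) is the argument of \cite{Ba1}. Namely, if $\Lambda$ is an $r$--splitting, then $r-\Lambda\circ\partial_F$ maps $K_{2n}(F)_l$ into the finite group $K_{2n}(\cO_F)_l$. It thus kills the divisible elements, and so does $\partial_F$.

By Proposition \ref{artin} and Chebotarev's theorem, $(a(\phi_w),a^*(\phi_w))$ takes every value in $D\times D^*$. By \eqref{law}, condition (4) says that $f(rx)=0$ for all $x\in D$ and $f\in D^*$. This is equivalent to (3).

It remains to prove the last assertion, which is clear for $K=\Q$. Suppose that $l\nmid w_{n+1}(F)$. Then $H^0(K,W)=0$, so the elements $\rho(\gamma)-1$ generate the unit ideal of $R$. Let $\gamma\in G_K$, $g\in G_{F_k}$, and let $h$ be an integer congruent to $\kappa(\gamma)$ modulo $l^k$. By Kummer theory, $\gamma g\gamma^{-1}g^{-h}$ lies in $G_{N_\emptyset}$. By \eqref{conj}, $a$ sends it to $\kappa(\gamma)(\rho(\gamma)^{-1}-1)a(g)$. For $\gamma=J$, the map $a^*$ sends it to $2a^*(g)$. So $a$ and $a^*$ remain surjective on $G_{N_\emptyset}$. This group is normalized by $J$, so $(a,a^*)$ is also surjective on it. Finally, the admissible primes split in $N_\emptyset$ are simple.
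\end{proof}

Since $\theta$ annihilates $D$, the map $\Lambda_\theta$ is defined. The same applies over each $F_\bL$.

\begin{corollary}
Let $E\supset F$ be a CM field, abelian over $K$. Suppose that $r'\in e\Z_l[G(E/K)]$ and its restriction $r\in R$ satisfy the conditions of Theorem \ref{main} for $E$ and $F$ respectively. Then $Tr_{E/F}\circ\Lambda_{r'}=\Lambda_r\circ N$, where $N$ is the sum of the transfer maps of the residue fields. In particular,
$$Tr_{F_{\bq\bL}/F_\bL}\circ\Lambda_{\theta_{\bq\bL}}=(1-N\bq^n\sigma_\bq^{-1})\,\Lambda_{\theta_\bL}\circ N.$$
So the maps $\Lambda_{\theta_\bL}$ carry every norm-compatible family to an Euler system.
\end{corollary}

\begin{proof}
We have $\partial_F\circ Tr_{E/F}=N\circ\partial_E$, and transfer preserves the vanishing of all components above $l$. This gives the first formula. The second follows from \eqref{euler}.
\end{proof}

We can also write down multipliers outside $\theta R$. For $v\in S$, let $I_v\subset R$ be the ideal generated by the elements $\kappa(g)^n(g|_F)^{-1}-1$ with $g\in G_{K_v}$.

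\begin{proposition}
If $r\in R$ satisfies $r\prod_{v\in S}I_v\subset\theta R$, then an $r$--splitting exists.
\end{proposition}

\begin{proof}
By local duality, $Z:=\bigoplus_{v\in S}H^2(K_v,T)$ is isomorphic to $\bigoplus_vR/I_v$. Its Fitting ideal is $I:=\prod_vI_v$. Take $A$ as in Corollary \ref{matrix} for $\bL=1$, with $\det A=\theta$, and consider the surjections $R^m\to\cK_S\to Z$. Let $x\in R^m$ lift an element of $D$. Then $x$ and the columns of $A$ map to zero in $Z$. By Cramer's rule, the entries of ${\rm adj}(A)x$ lie in $I$. Hence $rx=A\bigl(r\theta^{-1}{\rm adj}(A)x\bigr)\in AR^m$. So $rD=0$.
\end{proof}

\begin{remark}
A multiplier need not annihilate the $K$--group of the ring of integers. For $F_0=\Q(\sqrt6)$ we have $\zeta_{F_0}(-1)=1/2$, so $K_2(\cO_{F_0})_3$ has order $3$. The completion of $F_0$ at $3$ contains $\mu_3$, so $D=0$ by \eqref{moore}, and $r=1$ is a multiplier.
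\end{remark}

\subsection{The structure of $\dv K_{2n}(F)_l$}

\begin{proof}[Proof of Theorem \ref{structure}]
The admissible primes have natural density one in $F_k$. So the pairs $(a(\phi_w),a^*(\phi_w))$ are equidistributed in $D\times D^*$. By \eqref{law} and orthogonality of characters, the limit in (1) is
$$\frac1{|D|^2}\sum_{x\in D}\sum_{f\in D^*}\exp\bigl(2\pi i\tr f(rx)\bigr)=\frac{|\{x\in D:rx=0\}|}{|D|}=\frac1{|rD|}.$$

For (2), let $\Omega$ be the fixed field of the kernel of $(a,a^*)$. By \eqref{law}, $\cL(w)$ depends only on the Frobenius of $w$ in $\Omega$. Suppose that $\Omega'$ also has this property for almost all $w$. Let $g\in G_{\Omega'}$ have image $(x,f)\in D\times D^*$. Chebotarev's theorem for $\Omega\Omega'$ gives $(f+f')(x+x')=f'(x')$ for all $(x',f')$. Taking $(x',f')=(0,0)$ shows that $f(x)=0$. Taking $x'=0$ then gives $x=0$, and taking $f'=0$ gives $f=0$. Hence $\Omega\subset\Omega'$.

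By \eqref{conj}, $\Omega/K$ is Galois and $a$ maps $G(\Omega/F_k)^-$ isomorphically onto $D$. Conjugation by $\gamma$ becomes multiplication by $\kappa(\gamma)^{-n}\gamma|_F$. Twisting by $n$ gives the result.
\end{proof}

In the next corollary $n'$ and $n$ have opposite parity. So $e$ cuts out the eigenspace on which $\Theta_{n'}(\bb,\ff)$ vanishes.

\begin{corollary}\label{other}
Let $n',m\geq1$ be such that $l^{m-1}$ annihilates $\dv K_{2n'}(F)_l$, and suppose that $n+1\equiv-n'\bmod(l-1)l^{m-1}$. Let $\Omega_0$ be the largest subextension of $\Omega F_\infty/F_\infty$ in which all primes split completely. Then
$$e\cdot\dv K_{2n'}(F)_l\cong G(\Omega_0/F_\infty)^+(n').$$
\end{corollary}

\begin{proof}
Let $X'$ be the Galois group of the maximal abelian pro-$l$ extension of $F_\infty$ in which all primes split completely. Let $Y$ and $Y'$ be the largest quotients of $X'^+$ on which $\Gamma$ acts by $\kappa^{n+1}$ and by $\kappa^{-n'}$. Schneider's isomorphism $\dv K_{2n'}(F)_l\cong X'(n')_\Gamma$ (see \cite[\S6]{Sch} and \cite{Ba2}) identifies the left side with $Y'(n')$. The two characters agree modulo $l^m$, so $Y/l^m=Y'/l^m=Y'$. This group is killed by $l^{m-1}$, so $Y=Y'$ by Nakayama's lemma.

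By \eqref{conj}, $G(\Omega_0/F_\infty)^+$ is a quotient of $Y$. Conversely, every homomorphism $Y\to\Q_l/\Z_l(n+1)$ is $\Gamma$--equivariant. Since $\Gamma$ has $l$--cohomological dimension one, it is the restriction of a class $x\in eH^1(F,\Q_l/\Z_l(n+1))=\cK$. The decomposition groups $\Gamma_v$ at finite primes are open in $\Gamma$, so $H^1(\Gamma_v,\Q_l/\Z_l(n+1))=0$. Hence $x$ is locally trivial everywhere, and $x\in D$ by \eqref{moore}. By the definition of $a^*$, it vanishes on $G_{\Omega F_\infty}$. So the field cut out by $Y$ lies in $\Omega_0$.
\end{proof}

\begin{remark}\label{two}
For $l=2$, condition (3) of Theorem \ref{main} does not imply (1), even for a totally real field with $n=r=1$. Let $F_0=\Q(\sqrt{34})$, with ring of integers $\cO$. Its Hilbert class field is $F_0(\sqrt2)$, and the dyadic prime splits there. So $Cl(\cO[1/2])$ has order $2$. By Tate \cite{Ta}, $K_2(F_0)[2]=\{-1,F_0^\times\}$. The snake lemma therefore identifies $Cl(\cO[1/2])$ with the kernel of $K_2(\cO)/2\to K_2(F_0)/2$. Since this kernel is nonzero, the $2$--primary localization sequence does not split.

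On the other hand, $\zeta_{F_0}(-1)=23/3$, so $K_2(\cO)_2$ has order $8$ by the Birch--Tate formula (see \cite[Theorem 2.1]{Ch}). The two real symbols map $K_2(\cO)/2$ onto $\{\pm1\}^2$ and vanish on the above kernel. Hence $K_2(\cO)_2\cong(\Z/2)^3$. Let $x=8y$ be a divisible element of $K_2(F_0)_2$. Its class in $Cl(\cO[1/2])$ is that of the support of $\partial_{F_0}(4y)$. This support consists of primes of norm $1$ modulo $8$, which split in $F_0(\sqrt2)$. So $x\in2K_2(\cO)_2=0$, and $\dv K_2(F_0)_2=0$.
\end{remark}

\end{document}
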